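\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}

\begin{document}

\title[Torelli theorem for invertible principal parts]
{A Torelli theorem for singularities with invertible principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertling conjectured that an isolated hypersurface singularity can be
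recovered from its Brieskorn lattice, its Milnor lattice and its Seifert
form. We prove the strong, marked version of this conjecture for the
semiquasihomogeneous singularities whose principal parts are
Thom-Sebastiani sums of chain type and cycle type singularities with
weights below $1/8$. The dimension, the modality and the multiplicities of
the monodromy eigenvalues are arbitrary. The proof combines the integral
structure of the Milnor lattice with the theory of finite linear groups.
We also show that the Seifert form is indispensable: arbitrarily many
inequivalent singularities can share the Brieskorn lattice together with
the integral monodromy and the intersection form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{c1}

\noindent
A Torelli theorem recovers an analytic object from its periods. For an
isolated hypersurface singularity the periods are collected in the
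Brieskorn lattice. They can often be computed. The obstacle is to control
the automorphisms of the Milnor lattice which act on them.

Hertling and Mase \cite{HM20} determined the integral monodromy of all
invertible polynomials, as predicted by Orlik. They name the Torelli
problem as a reason for their work \cite[Remarks 13.4]{HM20}. Here we
treat that problem for the same polynomials, under an absolute bound on
the weights, and for all their deformations by terms of higher degree.
We first fix the notions and recall the conjecture.

\begin{definition}\label{t1.1}
(a) A {\it singularity} is a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with
an isolated critical point. $H(f)$ is the reduced integral cohomology of
its Milnor fiber in degree $n-1$. The Seifert form $L$ is unimodular, and
we use it to identify $H(f)$ with the Milnor lattice. $B(f)$ denotes the
Brieskorn lattice (see section \ref{c2}).

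\medskip
(b) Let $f,f'$ be singularities in $n$ variables. A {\it weak
BL-isomorphism} is an isomorphism $\gamma:H(f)\to H(f')$ of $\Z$-lattices
which commutes with the monodromies and maps $B(f)$ to $B(f')$. It is a
{\it BL-isomorphism} if it also respects the Seifert forms. A coordinate
change $\varphi$ with $f'=f\circ\varphi$ induces a BL-isomorphism
$\varphi^*$.

\medskip
(c) An {\it atom} is a polynomial
\begin{equation}\label{1.1}
x_0x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{r-1}x_r^{a_r}\qquad(a_j\geq2),
\end{equation}
where either $x_0:=1$ ({\it chain type}), or $x_0:=x_r$ and $r\geq2$
({\it cycle type}). An {\it invertible polynomial} is a sum of atoms in
disjoint sets of variables. It is quasihomogeneous of degree $1$ for
unique weights $w_1,\dots,w_n$.

\medskip
(d) A singularity $f$ is {\it semiquasihomogeneous with principal part}
$f_0$ if $f_0$ is a quasihomogeneous singularity of degree $1$ and all
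monomials of $f-f_0$ have degree $>1$.
\end{definition}

\begin{conjecture}\label{t1.2}
(Hertling \cite[Conjecture 5.3]{He11})
If $f$ and $f'$ lie in one $\mu$-homotopy class, then each BL-isomorphism
$H(f)\to H(f')$ equals $\pm\varphi^*$ for a coordinate change $\varphi$
with $f'=f\circ\varphi$.
\end{conjecture}

In the language of \cite{He11}, the period map
$M_\mu^{mar}\to D_{BL}$ on the moduli space of marked singularities is
injective. The conjecture contains the older one from Hertling's thesis,
which asks only that $f$ and $f'$ be right equivalent
(see \cite[Conjecture 1.1]{GH18}). Our main result is the following.

\begin{theorem}\label{t1.3}
Let $f_0,f_0'$ be invertible polynomials in $n$ variables all of whose
weights are $<1/8$.

\medskip
(a) Let $f,f'$ be semiquasihomogeneous with principal parts $f_0,f_0'$.
Then each BL-isomorphism $H(f)\to H(f')$ equals $\pm\varphi^*$ for a
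coordinate change $\varphi$ with $f'=f\circ\varphi$.

\medskip
(b) The group of BL-automorphisms of $H(f_0)$ is
$\{\pm\id\}\times(G\rtimes S)$. Here $G$ is the group of diagonal
matrices and $S$ the group of permutation matrices which fix $f_0$.

\medskip
(c) If the Jacobi algebra of $f_0$ vanishes in degree $1$, then
Conjecture \ref{t1.2} holds for any two semiquasihomogeneous
singularities with the weights of $f_0$.
\end{theorem}

The hypothesis holds for example if all exponents $a_j$ are at least $9$.
Some bound is needed in part (b): the polynomial $x^5y+xy^5$ has weights
$1/6$, and its octahedral symmetries are not all monomial.

The second result says that the integral monodromy cannot take over the
role of the Seifert form.

\begin{theorem}\label{t1.4}
Fix $n,d\geq3$ with $n(d-2)\geq d+2$, and fix $k\in\N$.

\medskip
(a) There are $k$ semiquasihomogeneous singularities with principal part
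$x_1^d+\dots+x_n^d$ which are pairwise not right equivalent, but
pairwise weakly BL-isomorphic.

\medskip
(b) If $d$ divides $n+1$, the weak BL-isomorphisms can be chosen so that
their duals respect the intersection forms on homology.
\end{theorem}

The smallest cases are $(n,d)=(3,4)$ and $(5,3)$. For $d\geq9$ these
singularities are among those of Theorem \ref{t1.3}.

Conjecture \ref{t1.2} is known in modality $\leq2$ by work of Hertling
and of Gauss and Hertling \cite{He95,He11,GH18}. Hertling \cite{He98} also
proved Torelli theorems for semiquasihomogeneous singularities whose
principal part is a cubic in four variables or a Brieskorn-Pham polynomial
with pairwise coprime exponents. The argument in the last case rests on the
fact that the Milnor lattice is a single Orlik block with few
automorphisms, and \cite{He20,HM20,HM21} extend this fact. It needs simple
eigenvalues. For projective hypersurfaces, a statement similar to Theorem
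\ref{t1.3} (b) was proved in \cite{GLMV} for certain Klein hypersurfaces
with an automorphism of large prime order. We do not prove Conjecture
\ref{t1.2} in general. Section \ref{c9} says what is left open.

As in Hertling's proofs, there is a period calculation and an algebraic
step. The first is short and follows \cite{He95,He98}. The second is new
and has three parts. Theorem \ref{t5.1} shows that the centralizer of $G$
among the BL-automorphisms is $\pm G$. Theorem \ref{t6.1} shows that a
BL-automorphism is determined by its action on the classes of degree
$<1/8$. On those classes $G$ is generated by elements close to scalars,
and a lemma of Frobenius forces all conjugates of $G$ to commute. This
gives Theorem \ref{t1.3} in section \ref{c7}.

The sections \ref{c2}, \ref{c3} and \ref{c4} contain the preparations.
Theorem \ref{t1.4} is proved in section \ref{c8}.

\section{Notations and basic facts on Brieskorn lattices}\label{c2}

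\begin{notations}\label{t2.1}
For a finite group $A$ put $N_A:=\sum_{a\in A}a$. For an $A$-module $M$,
the invariants are $M^A$, and $M_\chi\subset M\otimes\C$ is the isotypic
component of a character $\chi$.

Let $f_0$ be a quasihomogeneous singularity with weights $w_j<1/2$. Its
Jacobi ideal is $J(f_0)$, and its Jacobi algebra, graded by the weighted
degree, is $R=\bigoplus_\beta R_\beta$. We put
$dx:=dx_1\wedge\dots\wedge dx_n$, $\alpha_0:=\sum_jw_j$ and
$\hat c:=n-2\alpha_0$.
\end{notations}

The next remarks collect classical facts. References are \cite{AGV88},
\cite{St77}, \cite{He99} and \cite[section 7]{GH18}.

\begin{remarks}\label{t2.2}
(i) For a germ $\omega$ of a holomorphic $n$-form, the asymptotic
expansions for $z\to+0$ of the integrals $\int e^{-f/z}\omega$ over
Lefschetz thimbles form a series $\sigma_f[\omega]$ with coefficients in
$H(f)_\C$. We let $B(f)$ be the $\C[[z]]$-module generated by these
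series. This is the completed Fourier-Laplace transform of the classical
Brieskorn lattice, and each of the two determines the other. It is free,
and a basis of the Jacobi algebra, multiplied by $dx$, gives a basis of it.

\medskip
(ii) Let $f_0$ be quasihomogeneous, and let $p$ be a quasihomogeneous
polynomial of degree $\beta$. Then
\begin{equation}\label{2.1}
\sigma_{f_0}[p\,dx]=z^{\beta+\alpha_0}\la p\ra
\quad\textup{with }\la p\ra\in H(f_0)_\C,\qquad
\la p\,\partial_if_0\ra=\la\partial_ip\ra .
\end{equation}
If $p$ runs through a monomial basis of $R$, the $\la p\ra$ form a basis
of $H(f_0)_\C$. The series \eqref{2.1} lies in $zB(f_0)$ if and only if
$p\in J(f_0)$.

\medskip
(iii) Let $f=f_0+u$ be semiquasihomogeneous. Rescaling the coordinates
deforms $f$ to $f_0$ and identifies $H(f)$ with $H(f_0)$. Expanding
$e^{-u/z}$ gives
\begin{equation}\label{2.2}
\sigma_f[\omega]=\sum_{j\geq0}\frac{(-z)^{-j}}{j!}\,
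\sigma_{f_0}[u^j\omega].
\end{equation}
So $\sigma_f[p\,dx]$ is \eqref{2.1} plus terms of higher order. Hence the
terms of lowest order of the elements of $B(f)$ lie in $B(f_0)$ and
generate it. In particular, a BL-isomorphism between semiquasihomogeneous
singularities is also one between their principal parts.

\medskip
(iv) $B(f_0)$ determines the Hodge filtration on $H(f_0)_\C$. The Hodge
structure is pure on the monodromy invariant part and on its complement.
The Hodge decompositions of the eigenspaces give a grading
$H(f_0)_\C=\bigoplus_\beta H^\beta$ with
\[
H^\beta\cong R_\beta\,dx,\qquad \overline{H^\beta}=H^{\hat c-\beta}.
\]
The isomorphism is equivariant for the diagonal symmetries of $f_0$.
BL-isomorphisms respect the grading. The Seifert form induces a
polarization. Therefore the group $\Gamma(f_0)$ of BL-automorphisms of
$H(f_0)$ is finite.
\end{remarks}

\section{Tools for finite groups acting on lattices}\label{c3}

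\noindent
Part (a) of the first lemma is due to Minkowski.

\begin{lemma}\label{t3.1}
Let $U$ be a $\Z$-lattice and $\kappa\in\N$.

(a) If $\kappa\geq3$, an automorphism of $U$ of finite order which is
trivial on $U/\kappa U$ is the identity.

(b) If an elementary abelian $q$-group $E$ acts on $U$ with $U^E=0$, then
$|(U/\kappa U)^E|\leq q^{\rk U/(q-1)}$.
\end{lemma}

{\bf Proof of (b):}
$U/\kappa U$ embeds into $U\otimes\Q/\Z$. Filter $U$ by primitive
$E$-invariant sublattices with quotients which are irreducible over $\Q$.
Each quotient $U'$ has rank $q-1$, and some $e\in E$ acts on it with
characteristic polynomial $\Phi_q$. Thus
$|(U'\otimes\Q/\Z)^E|\leq\Phi_q(1)=q$. Taking invariants is left exact.
\hfill$\Box$

\medskip
The second lemma comes from Frobenius' proof of Jordan's theorem, see
\cite[\S 36]{CR62}. We include the argument.

\begin{lemma}\label{t3.2}
Let $a,b$ be elements of a finite subgroup of $GL(V)$, for a complex
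vector space $V$. Suppose that for each of them the eigenvalues lie on an
arc of angle $<\pi/3$. Then $ab=ba$.
\end{lemma}

{\bf Proof:}
Choose an invariant hermitian metric. In the operator norm, $a$ and $b$
have distance $<1/2$ from the scalars. Let $\rho$ be this distance for
$a$. Put $b_0:=b$ and $b_{k+1}:=ab_ka^{-1}b_k^{-1}$. For any scalar
$\lambda$,
\[
\|b_{k+1}-1\|=\|ab_k-b_ka\|\leq2\rho\,\|b_k-\lambda\|.
\]
So $b_k\to1$, and thus $b_k=1$ for large $k$. Also, the eigenvalues of each
$b_k$ lie on an open half circle. Hence $b_kv$ is not orthogonal to $v$ for
$v\neq0$.

Suppose $b_{k+2}=1$. Then $a$ commutes with $b_kab_k^{-1}$. For an
eigenspace $V'$ of $a$, the space $b_kV'$ is therefore $a$-invariant. If
it were different from $V'$, it would contain a nonzero vector $b_kv$ with
$v\in V'$ which is orthogonal to $V'$. This is impossible, so $b_{k+1}=1$.
By descending induction $b_1=1$.
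\hfill$\Box$

\medskip
The third lemma is a variant of Higman's theorem on the torsion units of
abelian group rings. Its proof is a minimal vector argument of the kind
used by Kitaoka for tensor products \cite[ch. 7]{Ki93}.

\begin{lemma}\label{t3.3}
For $j=1,\dots,s$ let $G_j$ be a finite abelian group with a subgroup
$C_j$ of order $c_j\geq2$. Put $G:=\prod_jG_j$ and
$O:=\bigotimes_j\Z[G_j]/(N_{C_j})$. Then each unit of finite order in $O$
is the image of an element of $\pm G$.
\end{lemma}

{\bf Proof:}
A {\it box} is a set $\prod_j\{y_j,y_j'\}\subset G$ with $y_j\neq y_j'$ and
$y_j'\in y_jC_j$. For $u\in\Z[G]$ let $\Delta u$ be the alternating sum of
the coefficients of $u$ over a box. It is defined up to sign. The image of
$u$ in $O$ vanishes if and only if all $\Delta u$ vanish. Let $\nu(u)$ be
the number of boxes with $\Delta u\neq0$.

We claim that $\nu(u)\geq\prod_j(c_j-1)$ for $0\neq u\in O$, with equality
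only for multiples of group elements. Write
$u=\sum_{y\in G_1}y\otimes u_y$. Then $\nu(u)$ is the sum of the numbers
$\nu(u_y-u_{y'})$ over the pairs $\{y,y'\}$ in a common coset of $C_1$. On
some coset $u_y$ is not constant. Such a coset has at least $c_1-1$ pairs
with $u_y\neq u_{y'}$, with equality only if all its values but one
coincide. The claim follows by induction on $s$.

The ring homomorphisms $O\to\C$ are the $|G|\prod_j(1-1/c_j)$ characters
$\chi$ of $G$ which are nontrivial on each $C_j$. Parseval's formula gives
\[
\sum_{\textup{boxes}}(\Delta u)^2=
\frac{c_1\cdots c_s}{|G|}\sum_\chi|\chi(u)|^2 .
\]
For a unit of finite order the right hand side is $\prod_j(c_j-1)$. Now the
claim applies.
\hfill$\Box$

\medskip
Finally we cite a theorem of Belyaev and Hartley. It depends on the
classification of the finite simple groups.

\begin{theorem}\label{t3.4}\cite[Theorem 0.11]{BH96}
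If a finite nilpotent group acts on a finite group $K$ by automorphisms
and fixes only the unit element, then $K$ is solvable.
\end{theorem}

\section{Chain type and cycle type singularities}\label{c4}

\noindent
In the sections \ref{c4} to \ref{c7}, $f_0=m_1+\dots+m_n$ is an invertible
polynomial with monomials $m_i$ and weights $<1/8$, and $G$ is its group of
diagonal symmetries. In each atom $a_jw_j=1-w_{j-1}>7/8$, where $w_0$ is
the degree of $x_0$. Thus $a_j\geq8$ and $1/a_j<\frac87w_j$.

The exponent vector of a monomial $p$ is a unique rational combination of
the exponent vectors of $m_1,\dots,m_n$. Call the coefficients
$b_1(p),\dots,b_n(p)$. Their sum is $\deg p$, and $p$ is $G$-invariant if
and only if they are integers. The group $G$ is generated by the elements
$g_1,\dots,g_n$ with $g_i^*p=e^{2\pi\sqrt{-1}\,b_i(p)}p$.

\begin{lemma}\label{t4.1}
A monomial $p$ of degree $\beta$ satisfies
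$-\frac16\beta\leq b_i(p)\leq\frac76\beta$. So the eigenvalues of $g_i$ on
$H^\beta$ lie on an arc of angle $<\pi/3$ if $\beta<1/8$, and on an arc of
angle $<\pi$ if $\beta<3/8$.
\end{lemma}

{\bf Proof:}
It suffices to treat the variables of an atom. There
$a_jb_i(x_j)=\delta_{ij}-b_i(x_{j-1})$. Let $[-b_-,b_+]$ be the smallest
interval which contains $0$ and all $b_i(x_j)$. Then $8b_+\leq1+b_-$ and
$8b_-\leq b_+$, so $b_+\leq\frac8{63}$ and $b_-\leq\frac1{63}$. Hence
$-\frac8{63}\leq a_jb_i(x_j)\leq\frac{64}{63}$. Now use
$1/a_j<\frac87w_j$.
\hfill$\Box$

\medskip
For the next two lemmas let $f_0$ be the atom \eqref{1.1}, and put
$H:=H(f_0)$. The character of the variable $x_r$ is faithful, so $G$ is
cyclic. Its order $D$ is $a_1\cdots a_r$ in chain type and
$a_1\cdots a_r-(-1)^r$ in cycle type. Define a subgroup $C$ with
$|C|\geq8$ by
\[
|C|=a_r\ \textup{ in chain type},\qquad C=G\ \textup{ in cycle type}.
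\]
An atom of cycle type with even $r$ is called an {\it even cycle}. A
character of $G$ is called {\it simple} if it has multiplicity $1$ in $H$.

\begin{lemma}\label{t4.2}
Let $\ell$ be any prime number and $A\subset G$ any subgroup.

(a) For an even cycle $H\otimes\Z_\ell\cong\Z_\ell[G]\oplus\Z_\ell$. For any
other atom $H\otimes\Z_\ell\cong\Z_\ell[G]/I$ with an ideal $I\subset(N_C)$.

(b) $T:=H/H^C$ satisfies $T\otimes\Z_\ell\cong\Z_\ell[G]/(N_C)$. All
characters which are nontrivial on $C$ are simple. The only character of
multiplicity $>1$ is the trivial character of an even cycle.

(c) $(g-1)H^A\subset N_AH$ for all $g\in C$.

(d) If $A\subset C$ and $f_0$ is not an even cycle, then $H^A=N_AH$.
\end{lemma}

{\bf Proof:}
(a) In chain type,
\[
H\cong\Z[t]\Big/\Bigl(\prod_{k=0}^r(t^{a_1\cdots a_k}-1)^{(-1)^{r-k}}\Bigr),
\]
where $t$ is a generator of $G$. This is a theorem of Orlik and Randell
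\cite[Theorem (2.11)]{OR77}. See \cite[Theorem 1.3 and section 1.1]{Va20}
for this form of it. The factors with $k=r$ and $k=r-1$ together give
$N_C$, and the product of the others is a polynomial.

In cycle type each variable has a faithful character. So $G$ acts freely on
the Milnor fiber $F=f_0^{-1}(1)$. The quotient $F/G$ is a smooth affine
variety and has the homotopy type of a finite complex of dimension
$\leq r-1$. This gives an exact sequence
\[
0\to H\to F_{r-1}\to\dots\to F_0\to\Z\to0
\]
with free $\Z[G]$-modules $F_i$. Compare it with the periodic resolution
of $\Z$. By Schanuel's lemma, $H$ is stably isomorphic to $\Z[G]/(N_G)$ for
odd $r$ and to $\Z$ for even $r$. Its rank is $a_1\cdots a_r=D+(-1)^r$.
Over $\Z_\ell[G]$ free summands cancel by the Krull-Schmidt theorem.

(c) and (d) can be checked over each $\Z_\ell$. For an even cycle (c) is
clear from (a). Otherwise let $y\in\Z_\ell[G]$ represent an $A$-invariant
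class. Then $|A|y-N_Ay\in I$, and $I$ is killed by $g-1$ for $g\in C$.
Hence $(g-1)y$ is $A$-invariant in $\Z_\ell[G]$. If $A\subset C$, then $y$
itself is $A$-invariant. The $A$-invariants of $\Z_\ell[G]$ are the
multiples of $N_A$.

(b) follows from (a) and (d).
\hfill$\Box$

\begin{lemma}\label{t4.3}
Let $f_0$ be an even cycle and $\Lambda:=H^G$. Then
$\Lambda_\C\subset H^{\hat c/2}$. In a suitable basis of $\Lambda$, one of
the forms $\pm L$ has the matrix
\[
\begin{pmatrix}a_1a_3\cdots a_{r-1}&1\\1&a_2a_4\cdots a_r\end{pmatrix}.
\]
The eigenvalues of this matrix are $\geq7$.
\end{lemma}

{\bf Proof:}
Call the diagonal entries $a'$ and $a''$. The polynomial $f_0$ vanishes on
the coordinate subspace $\Pi'$ of the odd variables and on the coordinate
subspace $\Pi''$ of the even variables. On $\Pi'$ its nonzero partial
derivatives are $\partial_{j-1}f_0=x_j^{a_j}$ for odd $j$. So
$p:=\prod_{j\textup{ odd}}x_j^{a_j-1}$ is nonzero in $R$. It has degree
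$\hat c/2$, and $p\,dx$ is $G$-invariant. As $\Lambda$ has rank $2$ and
complex conjugation preserves $\Lambda_\C$, the first claim follows.

The unit spheres of $\Pi'$ and $\Pi''$ lie in the link and define two
classes in $\Lambda$. The form $L$ is symmetric on $\Lambda$, because $r$
is even and the monodromy is trivial there. The two spheres have linking
number $\pm1$. The linking number of the first sphere with its translate
into the Milnor fiber is the degree of the normal field
$\overline{\textup{grad}\,f_0}$, which is $\pm a'$. For the second sphere
it is $\pm a''$. The Gram determinant thus has absolute value $a'a''-1$ if
these two signs agree, and $a'a''+1$ if they do not.

The dual lattice $\Lambda^*$ is the projection of $H$ to $\Lambda_\Q$. By
Lemma \ref{t4.2} (a), $[\Lambda^*:\Lambda]=D=a'a''-1$. This number divides
the Gram determinant. So the signs agree, and the two classes are a basis.
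\hfill$\Box$

\begin{remarks}\label{t4.4}
(i) Now let $f_0$ be a sum of $s$ atoms with data $G_j,C_j,H_j,T_j$. Then
$G=\prod_jG_j$ and $H:=H(f_0)=\bigotimes_jH_j$, and up to sign $L$ is the
product of the Seifert forms \cite[I.2.7]{AGV88}. By the two lemmas each
character of $G$ occurs in at most one $H^\beta$. We call $\beta$ its
{\it degree}. Degrees add over the atoms.

\medskip
(ii) $J(f_0)$ vanishes in degrees $\leq7/8$. So the characters of
\[
W:=\bigoplus_{\beta<1/8}H^\beta
\]
are those of the forms $p\,dx$ for all monomials $p$ of degree $<1/8$. They
are pairwise different by Lemma \ref{t4.1}. Among these monomials are $1$
and all variables. Hence $\{\pm\id\}\times G$ acts faithfully on $W$. We
denote this subgroup of $\Gamma:=\Gamma(f_0)$ by $\pm G$.
\end{remarks}

\section{Which automorphisms commute with the diagonal symmetries?}
\label{c5}

\begin{theorem}\label{t5.1}
The centralizer of $G$ in $\Gamma$ is $\pm G$.
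\end{theorem}

{\bf Proof:}
Let $\gamma\in\Gamma$ commute with $G$. It acts on each quotient of $H$
which arises by replacing some factors $H_j$ by $T_j$. By Lemma \ref{t4.2}
(b), the ring of $G$-endomorphisms of $\bigotimes_jT_j$ is the ring $O$ of
Lemma \ref{t3.3}. After multiplying $\gamma$ by an element of $\pm G$, we
can therefore assume that it is trivial on $\bigotimes_jT_j$.

We put the factors $H_j$ back one at a time. Suppose that $\gamma$ is
trivial on $T_1\otimes Z$, where $Z$ is a tensor product of lattices $H_j$
or $T_j$ for $j\neq1$. Put $\Lambda:=H_1^{C_1}$. Then
\begin{equation}\label{5.1}
(\gamma^{\pm1}-1)(H_1\otimes Z)\subset\Lambda\otimes Z .
\end{equation}
It suffices to show that $\gamma$ is trivial on $\Lambda\otimes Z$.

\medskip
{\bf 1st case:} The atom is not an even cycle. By Lemma \ref{t4.2} (d), any
$v\in\Lambda\otimes Z$ is $N_{C_1}y$ for some $y\in H_1\otimes Z$. Then
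$(\gamma-1)v=|C_1|(\gamma-1)y$ lies in $|C_1|\cdot\Lambda\otimes Z$. Lemma
\ref{t3.1} (a) applies.

\medskip
{\bf 2nd case:} The atom is an even cycle. On each isotypic component of
each $H_j$, the form $L(a,\overline b)$ is a nonzero multiple of a positive
definite hermitian form. This is clear for simple characters, and otherwise
it is Lemma \ref{t4.3}. The products of these hermitian forms give a
$\gamma$-invariant product metric on $\Lambda_\C\otimes Z_\C$, whose first
factor is $\pm L$.

Let $\rho$ be the endomorphism of $\Lambda_\Q$ which maps the basis in Lemma
\ref{t4.3} to its dual basis. It is selfadjoint and positive definite with
norm $\leq1/7$, and $\rho(\Lambda)=\Lambda^*$ is the projection of $H_1$.
By \eqref{5.1},
\[
\Theta:=(2-\gamma-\gamma^{-1})\circ(\rho\otimes\id)
\]
maps the lattice $\Lambda\otimes Z$ to itself. Its norm is $\leq4/7$, so it
is nilpotent and has trace $0$. But its first factor is positive
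semidefinite and its second factor is positive definite. Hence the first
factor vanishes, and $\gamma$ is trivial on $\Lambda\otimes Z$.
\hfill$\Box$

\section{Which automorphisms are trivial in low degrees?}\label{c6}

\begin{theorem}\label{t6.1}
$\Gamma$ acts faithfully on $W$.
\end{theorem}

{\bf Proof:}
Suppose that the kernel $K$ is nontrivial. $G$ acts on it by conjugation.
By Theorem \ref{t5.1} and Remark \ref{t4.4} (ii) it fixes only the unit
element. By Theorem \ref{t3.4}, $K$ is solvable. So for some prime number
$q$ it contains a $G$-invariant elementary abelian $q$-group $E\neq1$ which
is irreducible as a $G$-module. The action of $G$ on $E$ is nontrivial. As
$G$ is abelian, each element acts on $E$ either trivially or without
nontrivial fixed points, and likewise on the characters of $E$. Elements of
$q$-power order act trivially.

Number the atoms so that $G_1$ acts nontrivially on $E$. Write
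$G=G_1\times G'$, $H=H_1\otimes H'$ and $C:=C_1$. Let $Q$ be the Sylow
$q$-subgroup of $G_1$. It commutes with $E$. Let $C_0\subset C$ be the
largest subgroup of order prime to $q$, and put $c_0:=|C_0|$. Choose a
character $\varepsilon\neq1$ of $G_1$ which is trivial on the centralizer
of $E$ in $G_1$, and hence on $Q$. Define
\[
\pi:=1-|E|^{-1}N_E,\qquad U:=H\cap\pi(H_\Q).
\]
The idempotent $\pi$ commutes with $G$ and respects the grading. We have
$U\neq0$, $U^E=0$, and $(e-1)H\subset U$ for $e\in E$. Let
\[
A:=\{g\in Q\,|\,g\textup{ acts trivially on }U\},\qquad\kappa:=|A|.
\]
The grading will show $\kappa\geq3$, and the lattice will exclude this.

\medskip
{\bf Claim 1:} {\it For each character $\chi$ of $G_1$, the graded spaces
$U_\chi$ and $U_{\chi\varepsilon}$ have the same dimension in each degree.}

\medskip
{\bf Proof of Claim 1:}
Each graded piece of $U_\C$ is a sum of eigenspaces for nontrivial
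characters of $E$. The group $G_1$ permutes them, and all stabilizers equal
the centralizer of $E$. So the piece is induced from that centralizer.
\hfill($\Box$)

\medskip
For a simple character $\chi$ of $G_1$ write
$U_\chi=H_{1,\chi}\otimes U'_\chi$ with a $G'$-invariant subspace
$U'_\chi\subset H'_\C$. For a character $\psi$ of $Q$, let $\XX_\psi$ be the
set of simple characters which extend $\psi$.

\medskip
{\bf Claim 2:} {\it Suppose that $c_0>1$, or that $C\subset Q$ and
$\psi|_C\neq1$. Then the representations $U'_\chi$ of $G'$ for
$\chi\in\XX_\psi$ are all isomorphic. In particular, they have the same
dimension in each degree.}

\medskip
{\bf Proof of Claim 2:}
First let $\chi,\chi'\in\XX_\psi$ differ by a character whose order is a
power of a prime $\ell\neq q$. Put $M:=T_1$ for an even cycle and $M:=H_1$
otherwise. By Lemma \ref{t4.2}, $M\otimes\Z_\ell$ is a cyclic
$\Z_\ell[G_1]$-module, and its characters are the simple ones. So $\pi$ acts
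on $M\otimes H'\otimes\Z_\ell$ as $\sum_{g\in G_1}g\otimes\pi_g$ for some
$\pi_g\in\End(H'\otimes\Z_\ell)$. Embed $\overline\Q$ into
$\overline\Q_\ell$. The idempotents
\[
\pi_\chi:=\sum_g\chi(g)\pi_g\quad\textup{and}\quad
\pi_{\chi'}:=\sum_g\chi'(g)\pi_g
\]
project onto $U'_\chi$ and $U'_{\chi'}$. They commute with $G'$, they are
integral, and they are congruent modulo the maximal ideal. Hence
$\pi_{\chi'}\pi_\chi+(1-\pi_{\chi'})(1-\pi_\chi)$ is invertible and
conjugates one into the other.

Any two elements of $\XX_\psi$ are joined within $\XX_\psi$ by such steps.
If $\psi|_C\neq1$ and $C\subset Q$, all extensions of $\psi$ are simple. If
a prime $\ell$ divides $c_0$, first change the $\ell$-components of both
characters to the same faithful one, and then change the other components.
All intermediate characters are nontrivial on $C$, hence simple.
\hfill($\Box$)

\medskip
{\bf Claim 3:} $\kappa\geq3$.

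\medskip
{\bf Proof of Claim 3:}
In this proof $x_r$, $dx$, $\hat c$ and the degrees of characters refer to
the first atom. Suppose $\kappa\leq2$. As $Q$ is a cyclic $q$-group and $U$
is defined over $\Z$, every character $\psi$ of $Q$ with kernel $A$ occurs
in $U$. The character of $x_r$ generates the character group of $G_1$. So
for some $k\in\{0,1,2,3\}$ the character $\chi$ of $x_r^kdx$ restricts to
such a $\psi$. It occurs in $H_1$ with degree $\beta<3/8$. For an even cycle
$\hat c>3/2$, so $\chi$ is simple by Lemma \ref{t4.3}.

Some $\chi'\in\XX_\psi$ has $U_{\chi'}\neq0$. (If the trivial character of
an even cycle occurs in $U$, so does $\varepsilon$.) Claim 2 applies, since
$|C|>\kappa$. Thus $U_\chi\neq0$. By Claim 1 all characters
$\chi\varepsilon^i$ occur in $H_1$. By Claims 1 and 2, those which are simple
have degree $\beta$.

Suppose that one of them is not simple. Then it is trivial, the atom is an
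even cycle, and $\overline\chi$ is also among the $\chi\varepsilon^i$. But
$\overline\chi$ is simple of degree $\hat c-\beta\neq\beta$.

So all $\chi\varepsilon^i$ have degree $\beta$. Choose a generator $g_j$ of
section \ref{c4} with $\varepsilon(g_j)\neq1$. The numbers
$\chi\varepsilon^i(g_j)$ form a coset of a nontrivial group of unit roots.
They do not lie on an arc of angle $<\pi$. This contradicts Lemma
\ref{t4.1}.
\hfill($\Box$)

\medskip
Let $A'\subset A$ be a subgroup, let $e\in E$, and let $v=N_{A'}y\in U$ with
$y\in H$. Then $(e-1)v=N_{A'}(e-1)y=|A'|(e-1)y$. Therefore
\begin{equation}\label{6.1}
(e-1)(U\cap N_{A'}H)\subset|A'|\cdot U .
\end{equation}

{\bf 1st case:} The first atom is not an even cycle, and
$A':=A\cap C$ has order $\geq3$. By Lemma \ref{t4.2} (d),
$U\subset H^{A'}=N_{A'}H$. By \eqref{6.1} and Lemma \ref{t3.1} (a), $E$ acts
trivially on $U$, a contradiction.

\medskip
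{\bf 2nd case:} All other situations. Then $c_0>1$. Indeed, $C\subset Q$
would imply $C\neq G_1$ and $|A\cap C|=\min(\kappa,|C|)\geq3$, which is the
first case. Decompose
\[
U\otimes\Z_q=(U^{C_0}\otimes\Z_q)\oplus U^\circ,\qquad
U^\circ:=\sum_{g\in C_0}(g-1)U\otimes\Z_q .
\]
Fix a character $\psi$ of $Q$. Its extensions which are nontrivial on $C_0$
are simple and make up the fraction $1-1/c_0$ of all extensions. By Claims 1
and 2 they all have the same multiplicity in $U$, and no extension of $\psi$
has a larger one. So $\rk U^\circ\geq(1-1/c_0)\rk U$. By Lemma \ref{t4.2}
(c) and \eqref{6.1}, $U^\circ/\kappa U^\circ\subset(U/\kappa U)^E$. Lemma
\ref{t3.1} (b) gives
\begin{equation}\label{6.2}
\kappa^{(1-1/c_0)\rk U}\leq|U^\circ/\kappa U^\circ|\leq
|(U/\kappa U)^E|\leq q^{\rk U/(q-1)} .
\end{equation}
Here $\kappa\geq3$ is a power of $q$, and $c_0\geq2$ is prime to $q$. For
$q=2$ this is impossible because $4^{2/3}>2$. For odd $q$ it forces
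$\kappa=q=3$, $c_0=2$ and equality everywhere in \eqref{6.2}.

In this last situation $9$ divides $|C|$, because $|C|\geq8$. So
$A\subset C$ and $A\neq Q$. As we are not in the first case, the atom is an
even cycle. Thus $G_1=C=Q\times C_0$, and $\varepsilon$ is the character of
order $2$. Let $g\in Q$. By Lemma \ref{t4.2} (c) and \eqref{6.1}, the image
of $(g-1)U^{C_0}$ in $U/3U$ lies in $(U/3U)^E=U^\circ/3U^\circ$. It is also
$C_0$-invariant, so it is zero. By Lemma \ref{t3.1} (a), $Q$ acts trivially
on $U^{C_0}$. By Claim 1 it acts trivially on $U$. This contradicts
$A\neq Q$.
\hfill$\Box$

\section{Proof of Theorem \ref{t1.3}}\label{c7}

\noindent
We begin with the principal parts.

\begin{theorem}\label{t7.1}
Let $f_0,f_0'$ be as in Theorem \ref{t1.3}. Each BL-isomorphism
$\gamma:H(f_0)\to H(f_0')$ equals $\pm\varphi^*$ for a monomial matrix
$\varphi$ with $f_0'=f_0\circ\varphi$.
\end{theorem}

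{\bf Proof:}
Let $\widetilde G$, with generators $\widetilde g_j$, be the group of
diagonal symmetries of $f_0'$. The elements $g_i$ and
$\gamma^{-1}\widetilde g_j\gamma$ lie in the finite group $\Gamma$. By the
Lemmas \ref{t4.1} and \ref{t3.2} they commute on each $H^\beta$ with
$\beta<1/8$. By Theorem \ref{t6.1} they commute on $H$. Theorem \ref{t5.1}
gives $\gamma^{-1}\widetilde G\gamma\subset\pm G$. The same holds with the
roles of $f_0$ and $f_0'$ exchanged. So there is an isomorphism
$\theta:G\to\widetilde G$ with $\gamma g\gamma^{-1}=\pm\theta(g)$.

Divide the characters of $G$ in $W$ by the character of $H^0$, and record
their degrees. By Remark \ref{t4.4} (ii) this gives the set of pairs
\[
(\textup{character of }p,\ \deg p)\qquad
\textup{for the monomials $p$ with }\deg p<1/8,
\]
and $p$ is determined by its pair. The variables correspond to those pairs
of positive degree which are not a product of two pairs of positive degree.
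The isomorphism $\theta$ identifies this set with the analogous set for
$f_0'$, as the signs cancel in the quotients. So it matches the variables.

After permuting the variables of $f_0'$, the weights agree,
$\widetilde G=G$ and $\theta=\id$. The action on $H^0$ shows that all signs
are $+$, so $\gamma$ is $G$-equivariant. Each monomial $p$ of $f_0'$ is
$G$-invariant of degree $1$. The numbers $b_i(p)$ are then integers with sum
$1$, and they are $\geq-1/6$. So $p$ is one of the $m_i$, and $f_0'=f_0$. By
Theorem \ref{t5.1}, $\gamma\in\pm G$.
\hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{t1.3}:}
(a) By Remark \ref{t2.2} (iii) and Theorem \ref{t7.1}, we can assume after a
linear coordinate change that $f_0=f_0'$ and $\gamma=\pm\id$. Then
$B(f)=B(f')$.

Call a coordinate change $\varphi$ {\it unipotent} if all monomials of
$\varphi^*x_j-x_j$ have degree $>w_j$, for each $j$. Then $f\circ\varphi$
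has principal part $f_0$. Comparing the terms of lowest order in
$\sigma_{f\circ\varphi}[\varphi^*\omega]=\varphi^*\sigma_f[\omega]$ shows
$\varphi^*=\id$ on $H(f_0)$. In particular $B(f\circ\varphi)=B(f)$. It
suffices to find a unipotent $\varphi$ with $f'=f\circ\varphi$.

Suppose $f\neq f'$. Let $v$ be the part of lowest degree $\beta>1$ of
$f-f'$. By \eqref{2.2},
\[
\sigma_{f'}[dx]-\sigma_f[dx]=z^{-1}\sigma_{f_0}[v\,dx]
+(\textup{terms of order }>\beta-1+\alpha_0).
\]
This lies in $B(f)$. By Remark \ref{t2.2} (iii) its first summand lies in
$B(f_0)$, and by Remark \ref{t2.2} (ii), $v\in J(f_0)$. Write
$v=\sum_jv_j\partial_jf_0$ with $\deg v_j=\beta-1+w_j$. The unipotent change
$x_j\mapsto x_j-v_j$, applied to $f$, raises the order of $f-f'$. After
finitely many steps this order is as large as we wish. Finite determinacy
then gives a last coordinate change, which agrees with the identity to high
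order and is thus unipotent.

\medskip
(b) By the proof of Theorem \ref{t7.1}, $\Gamma$ is generated by $\pm G$ and
$S$. A monomial matrix which acts as $\pm\id$ on $H$ multiplies
$\la1\ra,\la x_1\ra,\dots,\la x_n\ra$ by the same scalar. So it is the
identity.

\medskip
(c) The dimensions of the spaces $R_\beta$ depend only on the weights. So
$R_1=0$ for each quasihomogeneous singularity with these weights. Its orbit
under the quasihomogeneous coordinate changes is therefore open in the space
of all polynomials of degree $1$. This space is irreducible, so there is only
one open orbit, the one of $f_0$. Now (a) applies.
\hfill$\Box$

\section{What remains without the Seifert form?}\label{c8}

\noindent
This section proves Theorem \ref{t1.4}. Put $f_0:=x_1^d+\dots+x_n^d$. The
monomials $x^k$ with $0\leq k_j\leq d-2$ form a basis of $R$. Write
$|k|:=\sum_jk_j$ and $[x^k]:=\sigma_{f_0}[x^kdx]$. Define
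\[
s:=(x_1\cdots x_n)^{d-2},\qquad s_i:=s/x_i,\qquad
\nu:=n(d-2)-d-1\geq1 .
\]
For $p\in\C^n$ the singularity $f_p:=f_0+\sum_ip_is_i$ is
semiquasihomogeneous. Let $B'\subset B(f_0)$ be generated by $zB(f_0)$ and
the basis elements $[x^k]$ with $|k|\geq2$.

\begin{lemma}\label{t8.1}
$B(f_p)$ is the sum of $B'$ and the complex span of the elements
\begin{equation}\label{8.1}
[1]-z^{-1}\sum_ip_i[s_i]\qquad\textup{and}\qquad
[x_i]-z^{-1}p_i[s]\quad(1\leq i\leq n).
\end{equation}
In particular, $B(f_p)$ determines $p$.
\end{lemma}

{\bf Proof:}
By \eqref{2.1}, the class $\la x^l\ra$ of any monomial vanishes if some
$l_j\equiv-1\bmod d$. Otherwise it is a multiple of the class of the basis
monomial $x^{k'}$ with $k'\equiv l\bmod d$. So for a basis monomial $x^k$,
the $j$-th summand of $\sigma_{f_p}[x^kdx]$ in \eqref{2.2} is a combination
of terms $z^m[x^{k'}]$ with $m\in\Z$ and $md+|k'|=|k|+j\nu$.

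Let $j\geq1$. Such a term lies in $B'$ unless $m<0$, or $m=0$ and
$|k'|\leq1$. Both exceptions need $|k|+j\nu\leq\nu+1$. The cases $j=1$,
$|k|\leq1$ give exactly the terms in \eqref{8.1}. The only other case is
$j=2$, $k=0$, $\nu=1$, and there an exception must have $x^{k'}=s$. But as
$n\geq3$, each product $s_is_{i'}$ contains a variable with exponent
$2(d-2)\not\equiv d-2\bmod d$. So this case contributes nothing.

Thus $B(f_p)$ is contained in the stated sum, which is a $\C[[z]]$-module.
Both have the same terms of lowest order, so they are equal. In each
element, the coefficient of $z^{-1}[s_i]$ is $-p_i$ times the coefficient of
$[1]$.
\hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{t1.4}:}
(a) The diagonal symmetries act on the classes $\la x^k\ra$ by the pairwise
different characters $k+(1,\dots,1)\in(\Z/d\Z)^n$. Let
$V_i\subset H(f_0)_\Q$ be the rational subspace which belongs to the Galois
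orbit of the character of $\la x_i\ra$. Its complexification contains
$\la x_i\ra$ and $\la s_i\ra$. As $n\geq3$, these $n$ orbits are different.
None of them contains the character of $\la1\ra$ or of $\la s\ra$.

For $i\neq1$, the transposition of $x_1$ and $x_i$, multiplied by $-1$,
gives an isomorphism $V_1\to V_i$. It maps each class $\la x^k\ra$ to the
class of the permuted monomial. So $\bigoplus_iV_i=V_1\otimes\Q^n$. For
$M\in SL_n(\Z)$ let $\gamma_M$ act by $\id\otimes M$ on this space and
trivially on all other characters. It preserves the span of the
$\la x^k\ra$ with fixed $|k|$. So it commutes with the monodromy and
preserves $B'$. As $\gamma_M-\id$ is linear in $M-1$, there is an $N\in\N$
such that $\gamma_M$ is an automorphism of $H(f_0)$ whenever
$M\equiv1\bmod N$. Lemma \ref{t8.1} shows
\begin{equation}\label{8.2}
\gamma_M(B(f_p))=B(f_{p'})\qquad\textup{if}\quad
Mp=p'\ \textup{ and }\ (M^t)^{-1}p=p'.
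\end{equation}

Let $SL_n(\Z)$ act on pairs of primitive vectors $(v,v')$ in $\Z^n$ by
$(Mv,(M^t)^{-1}v')$. The pairs with a given scalar product $a>0$ form one
orbit. To see this, move $v$ to the first unit vector, so that $v'=(a,v'')$.
The stabilizer of $v$ changes $v''$ by arbitrary elements of $a\Z^{n-1}$. As
$n-1\geq2$, we can make $v''$ primitive. Then $SL_{n-1}(\Z)$ moves it to the
first unit vector.

Let $a$ be a product of $l$ different primes $\equiv1\bmod4$. At least $2^l$
vectors $p\in\Z^n$ satisfy $\sum_ip_i^2=a$, and they are primitive. The pairs
$(p,p)$ fall into at most $|SL_n(\Z/N\Z)|$ orbits of the congruence subgroup
of level $N$. By \eqref{8.2}, at least $2^l/|SL_n(\Z/N\Z)|$ of the $f_p$ are
pairwise weakly BL-isomorphic.

A right equivalence between $f_p$ and $f_{p'}$ gives an element of the finite
group $\Gamma(f_0)$ which maps $B(f_p)$ to $B(f_{p'})$. By Lemma \ref{t8.1},
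each right equivalence class contains at most $|\Gamma(f_0)|$ of the $f_p$.
Now choose $l$ large.

\medskip
(b) If $d$ divides $n+1$, the monodromy is trivial on all $V_i$. The dual of
$\gamma_M$ then changes each homology class only by a monodromy invariant
class. These classes form the radical of the intersection form.
\hfill$\Box$

\section{Comments and open problems}\label{c9}

\begin{remarks}\label{t9.1}
(i) The bound $1/8$ is dictated by the two arcs in Lemma \ref{t4.1}. For
larger weights, $G$ need not be normal in $\Gamma$. This happens for
$x^5y+xy^5$ and for Klein's quartic $x^3y+y^3z+z^3x$, which have symmetries
that are not monomial. A proof of Theorem \ref{t1.3} (a) for all invertible
polynomials would have to recognize such symmetries.

\medskip
(ii) In Theorem \ref{t1.3} (a) both principal parts are invertible. If
$R_1\neq0$, the weight system carries further quasihomogeneous
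singularities. We do not exclude that one of them is BL-isomorphic to $f_0$.

\medskip
(iii) In section \ref{c8} the level $N$ can be replaced by any multiple. So
the weak BL-isomorphisms in Theorem \ref{t1.4} can be chosen to respect the
Seifert form modulo any given number. A proof of Conjecture \ref{t1.2} must
therefore use more than the integral monodromy, the intersection form and
finitely many congruences for $L$. In our proof the main further input is
the positivity which makes $\Gamma$ finite.
\end{remarks}

\end{document}
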